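\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}
\newcommand{\C}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbZ}{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\title{Asymptotically Optimal Quasi-Linear Codes for Code Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\boldmath
The least redundancy of a coset of a linear code of length $n$ with comma-free index $\rho$ is shown to be $(1+o(1))\sqrt{\rho n}$, over every finite field $\bbF_q$, whenever $\rho\to\infty$ and $\rho=o(n)$. The standard construction of such codes, from difference systems of sets, needs redundancy at least $\sqrt{q\rho(n-1)/(q-1)}$. The new codes replace fixed marker symbols by parity checks with disjoint supports, placed according to a partitioned cyclic difference packing. Two further constructions show that binary difference systems of sets are beaten by a constant factor for every index from $1$ to $(1/2-\varepsilon)n$.
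\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{omma-free} codes \cite{GGW} allow a receiver to find the word boundaries in a stream of symbols without separators. On a noisy channel, every misaligned window should be far from the code. The least such distance is the {\em comma-free index}. A linear code is never comma-free, since it contains the zero word. To keep the advantages of linearity one therefore uses cosets of linear codes, called {\em quasi-linear codes} \cite{Stiffler,Bassalygo,Clague}.

Since the work of Levenshte{\u\i}n \cite{Lev71}, the standard way to obtain quasi-linear codes of prescribed index has been to insert fixed symbols at the positions of a {\em difference system of sets} (DSS). Much effort has gone into constructing DSS of least redundancy \cite{Lev04,Tonchev,FT}. Chee, Ling, and Yin \cite{CLY} derived them from optimal {\em partitioned cyclic difference packings} (PCDPs). Tsunoda and Fujiwara \cite{TF} determined their asymptotic redundancy when the index is linear in the length.

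These results concern optimality among DSS. For quasi-linear codes in general, the available lower bound goes back to Bassalygo \cite{Bassalygo}. It is smaller than the bound for DSS by a factor $\sqrt{q/(q-1)}$, where $q$ is the alphabet size. To our knowledge, this gap has not been narrowed since 1971.

We close the gap for every index that is unbounded and sublinear in the length, by showing that the smaller bound is the true one. The reason is that parity checks over any fixed field can imitate marker symbols from an arbitrarily large alphabet. In the binary case, this reduces the redundancy by a factor $\sqrt2$. We also show that binary DSS are not asymptotically optimal for any fixed index, or at any positive rate.

\section{Mathematical Preliminaries}
\label{prelim}

Throughout, $q$ is a fixed power of a prime $p$, and $\theta=1-1/q$. The positions of a word in $\bbF_q^n$ are $0,1,\ldots,n-1$. For $1\le i\le n-1$, put
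\begin{equation*}
T_i(x,y)=x_i\cdots x_{n-1}y_0\cdots y_{i-1}.
\end{equation*}
The comma-free index of a nonempty code $\C\subseteq\bbF_q^n$ is
\begin{equation*}
I(\C)=\min_{x,y,z\in\C,\ 1\le i\le n-1} d_H(T_i(x,y),z),
\end{equation*}
where $d_H$ is the Hamming distance. A coset of a linear code of dimension $n-r$ is a quasi-linear code of {\em redundancy} $r$. Let $\ell_q(n,\rho)$ be the least redundancy of a quasi-linear code $\C\subseteq\bbF_q^n$ with $I(\C)\ge\rho$.

A $q$-ary DSS of index $\rho$ is a family $(D_a)_{a\in\bbF_q}$ of disjoint subsets of $\bbZ_n$ in which every nonzero residue occurs at least $\rho$ times as a difference of elements of distinct sets. Requiring $x_j=a$ for all $j\in D_a$ gives a quasi-linear code of index at least $\rho$ and redundancy $r=\sum_a|D_a|$. Levenshte{\u\i}n \cite{Lev71} proved that every DSS satisfies
\begin{equation}\label{lev}
r\ge\sqrt{\frac{q\rho(n-1)}{q-1}}.
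\end{equation}
This is asymptotically tight for DSS when $q=2$ and $\rho=o(n)$ \cite{Lev71}, and when $\rho/n$ tends to a limit in $(0,\theta)$ \cite{TF}. Codes with no linear structure can have much smaller redundancy \cite{Lev69}, and are not our subject here.

Our main result is the following.

\vskip 10pt
\begin{theorem}\label{main}
There are constants $C$ and $t_0$, depending only on $q$, such that whenever $t=\min\{\rho,n/\rho\}\ge t_0$,
\begin{equation*}
\sqrt{\rho(n-1)}\le \ell_q(n,\rho)\le\left(1+\frac{C}{\ln t}\right)\sqrt{\rho n}.
\end{equation*}
In particular, $\ell_q(n,\rho)\sim\sqrt{\rho n}$ if $\rho\to\infty$ and $\rho=o(n)$.
\end{theorem}
\vskip 10pt

The second result also covers the two ends of the range.

\vskip 10pt
\begin{theorem}\label{always}
There is a constant $\rho_0(q)$, with $\rho_0(2)=1$, that has the following property. For every $\varepsilon>0$ there is a $\kappa>0$ such that
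\begin{equation*}
\ell_q(n,\rho)\le(1-\kappa)\sqrt{\frac{q\rho(n-1)}{q-1}}
\end{equation*}
for all sufficiently large $n$ and all $\rho_0(q)\le\rho\le(\theta-\varepsilon)n$.
\end{theorem}
\vskip 10pt

All our constructions are analyzed in the same way. A set $J\subseteq\{0,\ldots,n-1-i\}$ is a {\em conflict at offset $i$} for $\C$ if, for all $x,z\in\C$, some $j\in J$ has $z_j\ne x_{j+i}$. Let $\nu(i)$ be the largest number of pairwise disjoint conflicts at offset $i$. A conflict for $\C$ is also a conflict for every subcode of $\C$.

\vskip 10pt
\begin{lemma}\label{conflict}
$I(\C)\ge\min_{1\le i\le n-1}\,(\nu(i)+\nu(n-i))$.
\end{lemma}

\begin{IEEEproof}
On the first $n-i$ positions, $z$ and $T_i(x,y)$ compare $z_j$ with $x_{j+i}$, so they differ in at least $\nu(i)$ places. On the last $i$ positions, they compare $y_j$ with $z_{j+n-i}$, so they differ in at least $\nu(n-i)$ places.
\end{IEEEproof}
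\vskip 10pt

For a modulus $N$ and $0\le d<N$, the {\em stream} $d$ of a word $x$ is the word $(x_{d+aN})_a$, indexed by the integers $a\ge0$ with $d+aN<n$.

Section \ref{lower} contains the lower bound. Section \ref{parity} introduces the parity checks that replace marker symbols, and Section \ref{existence} uses them to prove Theorem \ref{main}. Section \ref{ends} treats linear and fixed indices and proves Theorem \ref{always}.

\section{Check Positions of Quasi-Linear Codes}
\label{lower}

Bassalygo \cite{Bassalygo} proved that a quasi-linear comma-free code has redundancy at least $\sqrt n$. The next proposition is the natural version of his bound for an arbitrary index. We include a proof for completeness and claim no novelty for it.

\vskip 10pt
\begin{proposition}\label{bass}
If a quasi-linear code $\C\subseteq\bbF_q^n$ has redundancy $r$ and $I(\C)\ge\rho$, then $r(r-1)\ge\rho(n-1)$.
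\end{proposition}

\begin{IEEEproof}
Let $k_j$ be the dimension of the projection of $\C$ on its first $j$ positions. Then $k_0=0$, $k_n=n-r$, and $k_{j+1}-k_j\in\{0,1\}$. Hence $D=\{j:k_{j+1}=k_j\}$ has $r$ elements. A prefix of length $j$ of a codeword extends to a longer such prefix by exactly one symbol if $j\in D$, and by every symbol if $j\notin D$.

Fix $i$, and take any prefix $x_0\cdots x_{i-1}$ of a codeword. For $j=0,\ldots,n-1$ in turn, choose $z_j$ together with the symbol of $T_i(x,y)$ in position $j$, which is $x_{j+i}$ or $y_{j+i-n}$. Do this so that $x$, $y$, and $z$ remain prefixes of codewords. The two symbols can be made equal unless both $j$ and $j+i \bmod n$ lie in $D$. Finally, complete $y$ to a codeword. We obtain
\begin{equation*}
\rho\le |\{j\in D: j+i \bmod n\in D\}|.
\end{equation*}
The right sides, for $1\le i\le n-1$, have sum $r(r-1)$.
\end{IEEEproof}
\vskip 10pt

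To approach this bound, nearly every pair of check positions must contribute to the index. In a DSS, a pair contributes only when its two symbols differ, so about one pair in $q$ is wasted. This accounts for the extra factor in (\ref{lev}).

\section{Constructions from Parity Markers}
\label{parity}

A {\em parity marker} is an equation $\sum_{j\in S}x_j=a$, where $a\in\bbF_q$ and the {\em support} $S$ is nonempty. A system of $r$ parity markers with disjoint supports defines a quasi-linear code of redundancy $r$. A DSS is the case in which all supports have size one. It can use at most $q$ mutually incompatible kinds of marker. Larger supports remove this limit.

\vskip 10pt
\begin{example}
Consider the following three conditions on a binary word of length four:
\begin{enumerate}[(i)]
\item $w_0=w_1=w_2=w_3=1$;
\item $w_0+w_1=w_2+w_3=1$;
\item $w_0+w_1+w_2+w_3=1$.
\end{enumerate}
No word satisfies two of them.
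\end{example}
\vskip 10pt

We now turn this observation into $K$ periodic patterns of markers, any two of which conflict at nearly the largest possible rate at every offset.

Let $K\ge2$, $B=p^K$, and $0<\sigma\le1/B$. Take distinct primes $\Lambda_0,\ldots,\Lambda_{K-1}$ with
\begin{equation}\label{periods}
\sigma\Lambda_k\ge KB,
\end{equation}
and let $\Lambda$ be the largest of them. Put $s_k=\lfloor\sigma\Lambda_k\rfloor$. For $0\le k<K$, the {\em letter} $\cL_k$ is the family of intervals
\begin{equation*}
a\Lambda_k+bp^k+\{0,\ldots,p^k-1\},\qquad a\in\bbZ,\quad 0\le b<s_k.
\end{equation*}
They are pairwise disjoint, because $s_kp^k\le\Lambda_k$. A word indexed by an interval $X\subset\bbZ$ {\em obeys} $\cL_k$ if its symbols have sum $1$ on each member of $\cL_k$ contained in $X$. Thus every letter imposes about $\sigma$ parity markers per position.

\vskip 10pt
\begin{proposition}\label{letters}
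Let $k\ne k'$, let $e\in\bbZ$, and let $X$ be an interval of $h$ integers. Then $X$ contains at least
\begin{equation*}
\sigma^2(1-1/K)^2(h-2\Lambda^2)
\end{equation*}
pairwise disjoint intervals $J$ with the following property. If a word $w$ on $X$ obeys $\cL_k$, and a word $w'$ on $X+e$ obeys $\cL_{k'}$, then $w_j\ne w'_{j+e}$ for some $j\in J$.
\end{proposition}

\begin{IEEEproof}
We may assume that $h>2\Lambda^2$ and, by symmetry, that $k>k'$. Put $g=p^{k-k'}$. Call an integer $j$ {\em good} if
\begin{align*}
j&\equiv bp^k \pmod{\Lambda_k} &&\text{for some $0\le b<s_k$},\\
j+e&\equiv b'p^{k'} \pmod{\Lambda_{k'}} &&\text{for some $0\le b'\le s_{k'}-g$}.
\end{align*}
Suppose that $j$ is good and that $J=j+\{0,\ldots,p^k-1\}$ lies in $X$. Then $J\in\cL_k$, so $w$ has sum $1$ on $J$. Also $J+e$ is the union of $g$ members of $\cL_{k'}$, so $w'$ has sum $g\cdot1=0$ on $J+e$. Hence $J$ has the required property. Distinct good integers give distinct, and therefore disjoint, members of $\cL_k$.

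By the Chinese remainder theorem, any $\Lambda_k\Lambda_{k'}$ consecutive integers contain exactly $s_k(s_{k'}-g+1)$ good ones. By (\ref{periods}), this number is at least
\begin{equation*}
(\sigma\Lambda_k-1)(\sigma\Lambda_{k'}-B)\ge\sigma^2(1-1/K)^2\Lambda_k\Lambda_{k'}.
\end{equation*}
Finally, since $p^k\le\Lambda$, the first $h-p^k+1$ integers of $X$ contain at least $(h-2\Lambda^2)/(\Lambda_k\Lambda_{k'})$ disjoint runs of $\Lambda_k\Lambda_{k'}$ consecutive integers.
\end{IEEEproof}

\section{The Existence of Asymptotically Optimal Quasi-Linear Codes}
\label{existence}

We place the letters on interleaved streams, chosen according to a PCDP. Interleaving of this kind is familiar from product constructions for DSS \cite{FT}. What is new is the content of the streams.

\subsection{Small Ingredients}

Let $P$ be a prime and $N=P^2-1$. Let $\omega$ be a primitive element of $\bbF_{P^2}$, and let $\Tr$ be the trace to $\bbF_P$. For $c\in\bbF_P$, define
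\begin{equation*}
D_c=\{d\in\bbZ_N:\Tr(\omega^d)=c\}.
\end{equation*}
These classical sets \cite{Bose} partition $\bbZ_N$. They form the optimal PCDP that corresponds to a frequency-hopping sequence of Lempel and Greenberger \cite{LG}. We need only the following standard properties.

\vskip 10pt
\begin{lemma}\label{trace}
The set $D_0$ is a residue class modulo $P+1$, and $|D_c|=P$ for $c\ne0$. If $c,c'\ne0$ and $P+1$ does not divide $i$, then exactly one $d\in D_c$ has $d+i\in D_{c'}$.
\end{lemma}

\begin{IEEEproof}
The kernel of $\Tr$ is a one-dimensional space over $\bbF_P$, and $\omega^{P+1}$ generates the multiplicative group of $\bbF_P$. This gives the first sentence. If $P+1$ does not divide $i$, then $\{1,\omega^i\}$ is a basis of $\bbF_{P^2}$. Hence $y\mapsto(\Tr(y),\Tr(\omega^iy))$ is a linear bijection onto $\bbF_P^2$.
\end{IEEEproof}
\vskip 10pt

The offsets divisible by $P+1$ are handled by a small number of ordinary marker symbols.

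\vskip 10pt
\begin{lemma}\label{guard}
Let $n\ge3$, $0<\varepsilon<1$, and $\mu\ge16\ln n$. Let $M$ be a positive integer with $8\mu M\le\varepsilon n$, and let $G$ be the set of positions in one residue class modulo $M$. One can fix the symbols in at most $12\sqrt{\mu n/(\varepsilon M)}$ positions of $G$ so that $\nu(i)\ge\mu/2$ for every positive multiple $i$ of $M$ with $i\le(1-\varepsilon)n$.
\end{lemma}

\begin{IEEEproof}
Put $\pi=\sqrt{8\mu M/(\varepsilon n)}\le1$. Independently for each position in $G$, fix its symbol with probability $\pi$, to a value chosen uniformly from $\{0,1\}$.

For $i$ as in the statement, $G$ contains at least $\lfloor\varepsilon n/M\rfloor\ge\varepsilon n/(2M)$ pairs $\{j,j+i\}$. These are the edges of disjoint paths, so at least half of them are pairwise disjoint. Each of the disjoint pairs independently receives two different symbols with probability $\pi^2/2$, and then $\{j\}$ is a conflict. The number of such pairs is binomial with mean at least $\mu$. By the Chernoff bound, it is below $\mu/2$ with probability at most $e^{-\mu/8}\le n^{-2}$. So some offset fails with probability at most $1/n$.

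Since $|G|\le2n/M$, Markov's inequality shows that, with probability at least $1/2$, the number of fixed symbols is at most $4\pi n/M\le12\sqrt{\mu n/(\varepsilon M)}$. Some outcome therefore meets all the requirements.
\end{IEEEproof}

\subsection{Piecing Together}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
The lower bound follows from Proposition \ref{bass}. For the upper bound, we assume throughout that $t$ is sufficiently large in terms of $q$.

{\em Parameters.} Put $K=\lfloor(\log_pt)/10\rfloor$, so that $K\le B=p^K\le t^{0.1}$. Let
\begin{equation*}
P_0=\frac{K(1-1/K)^2}{B}\sqrt{\frac n\rho}.
\end{equation*}
By Bertrand's postulate there is a prime $P\in[P_0/2,P_0]$. It satisfies
\begin{equation}\label{Psize}
t^{0.4}\le \frac1B\sqrt{\frac n\rho}\le P\le\sqrt{\frac n\rho}.
\end{equation}
In particular, $P>K$, and $N=P^2-1$ satisfies $n/N\ge\rho\ge t$. Define $\sigma=\sqrt N/(BP_0)$. Then $1/(4B)\le\sigma\le1/B$, and
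\begin{equation}\label{sigma}
K\sigma(1-1/K)^2=\sqrt{\rho N/n}.
\end{equation}
Let $\Lambda_0,\ldots,\Lambda_{K-1}$ be the first $K$ primes greater than $4KB^2$. Then (\ref{periods}) holds. By Bertrand's postulate, $\Lambda\le2^K\cdot4KB^2\le4Kt^{0.3}$, so
\begin{equation}\label{small}
\frac{3\Lambda^2N}{n}\le48K^2t^{-0.4}\le\frac1{2K}.
\end{equation}
Finally, put $\mu=4\rho+16\ln n$. From (\ref{Psize}) and $\ln n\le\sqrt n$, we get
\begin{equation}\label{mu}
\frac{\mu}{\rho P}\le\frac4P+\frac{16B\ln n}{\sqrt{\rho n}}\le20t^{-0.4}.
\end{equation}

{\em The code.} Divide the positions into streams modulo $N$. For each $0\le k<K$ and each $d\in D_{k+1}$, require stream $d$ to obey $\cL_k$. The sets $D_1,\ldots,D_K$ are distinct and different from $D_0$, since $P>K$.

On the positions whose residues lie in $D_0$, fix symbols as in Lemma \ref{guard}, with $M=P+1$ and $\varepsilon=1/(2K)$. The lemma applies because (\ref{mu}) and (\ref{Psize}) give
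\begin{equation*}
8\mu M\le320t^{-0.4}\rho P^2\le320t^{-0.4}n\le\varepsilon n.
\end{equation*}
All these equations are parity markers with disjoint supports. Let $\C$ be the quasi-linear code they define.

{\em Redundancy.} A stream that obeys $\cL_k$ carries at most
\begin{equation*}
s_k\left(\frac{n}{N\Lambda_k}+1\right)\le\sigma\left(\frac nN+\Lambda\right)\le\left(1+\frac1K\right)\frac{\sigma n}N
\end{equation*}
markers, by (\ref{small}). There are $KP$ such streams. By (\ref{sigma}), together they carry at most
\begin{equation*}
\frac{P}{\sqrt N}\cdot\frac{1+1/K}{(1-1/K)^2}\sqrt{\rho n}=\left(1+O\!\left(\frac1K\right)\right)\sqrt{\rho n}
\end{equation*}
markers. By (\ref{mu}), Lemma \ref{guard} adds at most $12\sqrt{40Kt^{-0.4}\rho n}$ more, which is $O(\sqrt{\rho n}/K)$. As $1/K=O(1/\ln t)$, the redundancy is as claimed.

{\em Index.} Put $\rho'=\rho/(1-1/K)$. We show that
\begin{equation}\label{share}
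\nu(i)\ge\rho'\left(1-\frac in-\frac1{2K}\right),\qquad1\le i\le n-1.
\end{equation}
Suppose first that $P+1$ divides $i$. If $i\le(1-\varepsilon)n$, then Lemma \ref{guard} gives $\nu(i)\ge2\rho\ge\rho'$. Otherwise the right side of (\ref{share}) is negative.

Now suppose that $P+1$ does not divide $i$, and let $(k,k')$ be an ordered pair of distinct elements of $\{0,\ldots,K-1\}$. By Lemma \ref{trace}, there are $d\in D_{k+1}$ and $d'\in D_{k'+1}$, both represented in $\{0,\ldots,N-1\}$, and an integer $e$, such that $d+i=d'+eN$. Adding $i$ takes index $a$ of stream $d$ to index $a+e$ of stream $d'$. The integers $a\ge0$ with $d+aN+i<n$ form an interval $X$ of at least $(n-i)/N-1$ elements. Proposition \ref{letters} therefore gives at least
\begin{equation*}
\sigma^2(1-1/K)^2\left(\frac{n-i}N-3\Lambda^2\right)
\end{equation*}
disjoint conflicts at offset $i$, all within stream $d$.

The residue $d$ determines both $k$ and $k'$, so the $K(K-1)$ ordered pairs give conflicts in distinct streams. By (\ref{sigma}),
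\begin{equation*}
K(K-1)\sigma^2(1-1/K)^2\,n/N=\rho'.
\end{equation*}
Hence $\nu(i)\ge\rho'(1-i/n-3\Lambda^2N/n)$, and (\ref{share}) follows from (\ref{small}).

Lemma \ref{conflict} and (\ref{share}) now give $I(\C)\ge\rho'(1-1/K)=\rho$.
\end{IEEEproof}

\subsection{Encoding and Error Correction}

The codes just constructed are used in the same way as codes from DSS. Reserve one position in the support of each marker. The other $n-r$ positions carry an arbitrary payload, and the reserved symbols are computed with at most $n$ field operations. The distance from a received window to $\C$ is the number of markers that it violates. The payload may be protected by any error-correcting code.

\vskip 10pt
\begin{corollary}
Let $\rho\to\infty$, $\rho=o(n)$, and $d=O(\rho)$. The least redundancy of a quasi-linear code of length $n$ over $\bbF_q$ with comma-free index at least $\rho$ and minimum distance at least $d$ is $(1+o(1))\sqrt{\rho n}$.
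\end{corollary}

\begin{IEEEproof}
The lower bound is Proposition \ref{bass}. For the upper bound, restrict the payload to a linear code of minimum distance at least $d$. The result is a quasi-linear subcode of $\C$ with minimum distance at least $d$. By the Varshamov bound \cite{MS}, the additional redundancy can be taken to be $O(\rho\ln(n/\rho))=o(\sqrt{\rho n})$.
\end{IEEEproof}

\section{Codes of Linear Index and of Fixed Index}
\label{ends}

\subsection{The Case of Linear Index}

With redundancy $cn$, a DSS has index at most $(\theta c^2+o(1))n$, by (\ref{lev}). Tsunoda and Fujiwara \cite{TF} attain this with a random arrangement of marker symbols. We improve on it by adding some repetition checks. As in \cite{TF}, we use McDiarmid's inequality \cite{McD}: if a function of $N$ independent random variables changes by at most $b$ when one variable is changed, then it differs from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/(Nb^2))$.

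\vskip 10pt
\begin{theorem}\label{linear}
Let $n$ be sufficiently large, $0<c<1$, and $\gamma=c(1-c)/(q+3)$. There is a quasi-linear code $\C\subseteq\bbF_q^n$ with redundancy at most $cn+n^{4/5}$ and
\begin{equation*}
I(\C)\ge(\theta c^2+\gamma^2)n-3n^{4/5}.
\end{equation*}
The required size of $n$ does not depend on $c$.
\end{theorem}

\begin{IEEEproof}
Put $\beta=c-\gamma$ and $N=\lfloor\sqrt n\rfloor$. Treat the $N$ streams modulo $N$ independently, as follows.
\begin{enumerate}[(i)]
\item With probability $\beta-q\gamma$, fix all symbols of the stream to independent uniform values.
\item With probability $q\gamma$, choose a uniform $\xi\in\bbF_q$, and fix the symbol of index $a$ to $\xi+a\cdot1$, for every $a$.
\item With probability $2\gamma$, require the symbols of indices $2a$ and $2a+1$ to be equal, whenever both exist. Call such positions a {\em tied pair}.
\item Otherwise, impose no condition.
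\end{enumerate}
These probabilities are valid, because $\beta-q\gamma=c^2+2\gamma>0$ and $\beta+2\gamma=c+\gamma<1$. The expected redundancy is at most $(\beta+\gamma)n=cn$.

Let $Y_i$ count the conflicts at offset $i$ of the following two kinds:
\begin{itemize}
\item sets $\{j\}$ such that positions $j$ and $j+i$ are fixed to different values;
\item sets $J=\{j,j+N\}$ such that one of $J$ and $J+i$ is a tied pair, and the other is fixed to two different values.
\end{itemize}
The treatment of streams $d$ and $d+i\bmod N$ decides which kind can occur in stream $d$. These conflicts are therefore disjoint, and $\nu(i)\ge Y_i$.

Suppose that $N$ does not divide $i$. Then $j$ and $j+i$ lie in independent streams. Consecutive symbols of a stream differ with probability $\theta$ in case (i), and always in case (ii). Up to an error $O(N)$ from the ends of the streams, the mean of $Y_i$ is thus $n-i$ times
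\begin{equation*}
\theta\beta^2+2\gamma\bigl(\theta(\beta-q\gamma)+q\gamma\bigr)=\theta c^2+(2-\theta)\gamma^2.
\end{equation*}
If $N$ divides $i$, then the streams in case (i) alone give a mean of at least $(n-i)\theta(c^2+2\gamma)$. In both cases the mean is at least $(n-i)(\theta c^2+\gamma^2)-O(N)$, with an absolute implied constant.

Changing one stream changes the redundancy, and each $Y_i$, by at most $2(n/N+1)$. By McDiarmid's inequality, each of these $n$ variables is within $n^{4/5}$ of its mean except with probability $\exp(-\Omega(n^{1/10}))$. For large $n$, some outcome has all of them within this distance. Now apply Lemma \ref{conflict}.
\end{IEEEproof}

\subsection{The Case of Fixed Index}

For $q=2$ and $\rho=1$, the classical construction \cite{Clague,Lev71} uses a run of zeros and an arithmetic progression of ones, and has redundancy about $\sqrt{2n}$. We add groups of four positions that conflict with both the zeros and the ones, but cost only three equations.

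\vskip 10pt
\begin{theorem}\label{fixed}
For every fixed $\rho\ge1$,
\begin{equation*}
\ell_2(n,\rho)\le\sqrt{31\rho n/16}+O(n^{1/4}).
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Implied constants may depend on $\rho$. Let $u$ be the least even positive integer with $124\rho u^2\ge n$. Put $U=\rho u^2$ and $L=\rho(u+2)+1$. Impose the following conditions, which for large $n$ involve disjoint sets of positions.
\begin{itemize}
\item For $1\le j\le7$, put zeros on $Z_j=\{8jU-L,\ldots,8jU-1\}$.
\item Put ones on $W=\{56U,56U+u,\ldots,63U\}$.
\item For each $y=h(2u+2)$ with $0\le h<\rho u/2$, require
\begin{equation*}
x_y+x_{y+1}=x_y+x_{y+u}=x_{y+u}+x_{y+u+1}=1.
\end{equation*}
\end{itemize}
The last three equations imply $x_{y+1}+x_{y+u+1}=1$. So every codeword has two different symbols on each of the {\em short pairs} $\{y,y+1\}$ and $\{y+u,y+u+1\}$. The same holds for the {\em long pairs} $\{y,y+u\}$ and $\{y+1,y+u+1\}$. The redundancy so far is $31\rho u/2+O(1)$.

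We have $\nu(i)\ge\rho$ in each of the following ranges, where $1\le j\le7$.
\begin{enumerate}[(i)]
\item $(56-8j)U+L\le i\le(63-8j)U$. Here $Z_j+i$ lies in $[56U,63U]$, so it contains at least $\rho$ elements of $W$.
\item $(8j-1)U\le i\le8jU-L$. Here $Z_j-i$ lies in $[0,U]$. The smaller elements of the short pairs run from $0$ to at least $U-2$, with gaps at most $u+2$. So $Z_j-i$ contains at least $\rho$ short pairs. These are disjoint, and each is a conflict because its translate by $i$ carries two zeros.
\item $56U\le i\le62U-\rho u$. Here the translate by $i$ of every long pair lies in $[56U,63U]$. The smaller elements of the long pairs cover each residue modulo $u$ exactly $\rho$ times. So $\rho$ disjoint long pairs are translated into $W$, and each of them is a conflict.
\end{enumerate}
Since $n/2\le62U$, the remaining offsets in $[1,n/2]$ lie in at most $15$ intervals of at most $L$ integers each.

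Let one such interval start at $a$, where $1\le a\le n/2$, and put $w=\lceil\sqrt L\rceil$. The pattern with zeros on $0,\ldots,w-1$ and ones on $a-1+w,a-1+2w,\ldots,a-1+w^2$ has a conflict at every offset from $a$ to $a-1+w^2$. At least $n/2-w^2=\Theta(u^2)$ translates of this pattern fit in the word. Only $O(wu)=O(u^{3/2})$ of them meet a position already in use. We may therefore add $\rho$ disjoint translates for each interval, one at a time, at a total cost of $O(\sqrt u)$.

Now $\nu(i)\ge\rho$ for all $i\le n/2$, so Lemma \ref{conflict} gives index at least $\rho$. As $u=\sqrt{n/(124\rho)}+O(1)$ and $(31/2)^2/124=31/16$, the redundancy is as stated.
\end{IEEEproof}

\subsection{Summary}

\begin{IEEEproof}[Proof of Theorem \ref{always}]
Choose an integer $t_1\ge t_0$ with $(1+C/\ln t_1)\sqrt\theta<1$. Theorem \ref{main} settles the range $t_1\le\rho\le n/t_1$. For $q>2$, put $\rho_0(q)=t_1$. For $q=2$, the finitely many indices below $t_1$ are covered by Theorem \ref{fixed}, since $31/16<2$.

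It remains to consider $n/t_1<\rho\le(\theta-\varepsilon)n$. Then $c_0=\sqrt{\rho/(\theta n)}$ lies in a fixed compact subinterval of $(0,1)$. So there is a fixed $\gamma_0>0$ such that $c(1-c)/(q+3)\ge\gamma_0$ for all $c\in[c_0/2,c_0]$. Take $0<\kappa\le\min\{1/4,\gamma_0^2/5\}$, and apply Theorem \ref{linear} with $c=(1-2\kappa)c_0$. For large $n$, the index is at least
\begin{equation*}
(\theta c_0^2-4\kappa+\gamma_0^2)n-3n^{4/5}\ge\rho,
\end{equation*}
and the redundancy is at most
\begin{equation*}
(1-2\kappa)\sqrt{\rho n/\theta}+n^{4/5}\le(1-\kappa)\sqrt{\rho(n-1)/\theta}.
\end{equation*}
The least of the values of $\kappa$ needed in these ranges works for all of them.
\end{IEEEproof}

\section{Concluding Remarks}

The asymptotic redundancy of quasi-linear comma-free codes has been determined for every unbounded sublinear index. It does not depend on the field, and it is smaller than that of any code obtained from a DSS. The proof of Proposition \ref{bass} uses only that each position is either free or determined by the earlier positions. Our codes are therefore also asymptotically optimal among all codes with this property, whether quasi-linear or not.

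Two constants are not determined here. For fixed $\rho$, the ratio $\ell_2(n,\rho)/\sqrt{\rho n}$ is asymptotically between $1$ and $\sqrt{31/16}$, and it tends to $1$ as $\rho$ grows. For $\rho=\delta n$ with $0<\delta<\theta$, the best rate is strictly larger than the rate $1-\sqrt{\delta/\theta}$ of optimal DSS. It equals $1-(1+o(1))\sqrt\delta$ as $\delta\to0$, but its exact value for fixed $\delta$ remains open.

\end{document}
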